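\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\title{Exactly invisible extended Unruh-DeWitt detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a particle detector, modeled as the bound mode of a massive scalar field at a puncture, is absent from the stress-energy tensor. Ramos, Pitelli and Barata found that this mode cancels in the vacuum of punctured Minkowski spacetime. We prove a necessary and sufficient condition for stationary, spherically symmetric states whose occupation numbers have finite moments. It also holds on the $(1+2)$-dimensional cone and around a global monopole, and allows for curvature coupling. The stress-energy added by the detector decays at a faster exponential rate than that of its bound mode if and only if (i) a correlation function of the surrounding quanta decays at the corresponding rate, and (ii) the population of the detector is the analytic continuation of their occupation number to the bound-state pole. Thermal equilibrium at any temperature is an example. We also characterize the states in which the added stress-energy, vacuum polarization included, vanishes identically outside a ball, and construct such states for every radius and every detector population. Finally, we show nonperturbatively that a compactly supported measurement starting from the detector's vacuum either leaves the bound mode untouched or makes it visible.
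\end{abstract}

\maketitle

\section{Introduction}

A particle detector turns a question about a quantum field into a question about a localized system. The standard example is the Unruh-DeWitt model \cite{unruh,dewitt}, in which that system is nonrelativistic. A covariant description is obtained when the probe is itself a field \cite{FV}, and a bound mode of such a field responds at leading order like an Unruh-DeWitt detector \cite{perche}. One can then ask how the detector gravitates. For a probe confined by dynamical matter, the stress-energy tensor was obtained in \cite{PPV}.

Ramos, Pitelli and Barata \cite{RPB} proposed to localize the probe by a Robin boundary condition at a point removed from space. They found that the bound mode cancels against a pole of the continuum in the vacuum two-point function, and hence in the stress-energy tensor. They left excited states and curved backgrounds open. Similar ground-state cancellations are familiar for background potentials \cite{graham} and monopoles with a core \cite{saharian}, and a related compensation occurs in the Fermi gas \cite{kohn}. The vacuum polarization of a puncture without a bound state was computed in \cite{FP,GS}. Thermal states with Robin conditions on a monopole were studied in \cite{campos}. More recently, the thermodynamics of several punctures \cite{FG} and the response of an accelerated detector near one puncture \cite{botta} were obtained for massless fields without bound states. To our knowledge, the states in which the cancellation occurs have not been characterized.

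In this work we give that characterization for stationary, spherically symmetric states. Whether a given term appears in a formula depends on the integral representation used, so we define invisibility through the falloff of the stress-energy tensor. We show that it is equivalent to a decay condition on one correlation function together with one sum rule. The criterion shows that an arbitrarily highly excited detector can be invisible. It also leads to an effect with no counterpart in the vacuum, where a polarization cloud always remains: there are states in which the detector does not change the stress-energy tensor at all outside an arbitrarily small ball. Along the way, we correct the closed-form vacuum expressions of \cite{RPB}.

In Sec.~\ref{sec:field} we introduce the spacetimes, boundary conditions and states. In Sec.~\ref{sec:values} we compute the expectation values, and in Sec.~\ref{sec:criterion} we prove the criterion. Invisible states are constructed in Sec.~\ref{sec:states}, and measurements are treated in Sec.~\ref{sec:measure}. Section~\ref{sec:end} discusses the scope of the results.

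\section{Field Theory in Punctured Conical Spacetimes}\label{sec:field}

Let $\Psi$ be a real scalar field of mass $m>0$ on the spacetime
\begin{equation}
ds^2=-dt^2+dr^2+\alpha^2r^2d\Omega_{d-1}^2,\qquad r>0,\quad d\geq2 .
\end{equation}
The scalar curvature is $\mathcal R=(d-1)(d-2)(1-\alpha^2)/(\alpha r)^2$, and we write $V$ for the area of the sphere $r=1$. The case $d=2$ is the cone, $d=3$ is the global monopole, and $d=3$ with $\alpha=1$ is punctured Minkowski spacetime.

\subsection{Scalar field dynamics and boundary conditions}

Inserting $\Psi=e^{-i\omega t}r^{-(d-1)/2}u(r)Y_\ell$ in $(\Box-m^2-\xi\mathcal R)\Psi=0$ gives
\begin{equation}
Au\equiv\left(-\frac{d^2}{dr^2}+\frac{\nu_\ell^2-1/4}{r^2}\right)u=p^2u,\qquad \omega^2=m^2+p^2,
\end{equation}
where
\begin{equation}
\nu_\ell^2=\nu^2+\frac{\ell(\ell+d-2)}{\alpha^2},\qquad \nu^2=\frac{(d-2)^2}{4}+\xi r^2\mathcal R .
\end{equation}
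We assume $0\leq\nu<1$. The cone has $\nu=0$, while punctured Minkowski spacetime and the minimally coupled monopole have $\nu=1/2$. In this range the $\ell=0$ operator has a one-parameter family of self-adjoint extensions. Each has absolutely continuous spectrum $[0,\infty)$ and, apart from that, at most one eigenvalue, which is negative \cite{gitman}. For $\nu\geq1$ the extension is unique and there is no detector mode.

For $\ell>0$ we always use the Friedrichs extension. For $\ell=0$ we compare the Friedrichs extension $A_0$ with the extension $A_\beta$ whose boundary condition at $r=0$ is the one obeyed by $\sqrt r K_\nu(\mu r)$, where $\mu=1/\beta>0$. For $\nu=1/2$ this is the Robin condition $u(0)+\beta u'(0)=0$ of \cite{RPB}. We take $\mu<m$, so that the bound mode has positive frequency $\omega_{\rm b}=\sqrt{m^2-\mu^2}$.

By the small-argument expansions of the Bessel functions, the solution with $p^2=-\kappa^2$ that obeys this boundary condition is $\sqrt r\,[I_\nu(\kappa r)+\tau(\kappa)K_\nu(\kappa r)]$, where
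\begin{equation}
\tau(\kappa)=\frac{2\sin\pi\nu}{\pi\,[1-(\mu/\kappa)^{2\nu}]}\quad(\nu>0),\qquad
\tau(\kappa)=\frac1{\ln(\kappa/\mu)}\quad(\nu=0).
\end{equation}
For $\Rea\kappa>0$, the kernel of $(A_\beta+\kappa^2)^{-1}-(A_0+\kappa^2)^{-1}$ is therefore
\begin{equation}\label{B}
B_\kappa(r,r')=\tau(\kappa)\sqrt{rr'}\,K_\nu(\kappa r)K_\nu(\kappa r').
\end{equation}
In $\Rea\kappa\geq0$ the only pole of $\tau$ is at $\kappa=\mu$, with residue $\varrho=\mu\sin(\pi\nu)/(\pi\nu)$, and $\varrho=\mu$ for $\nu=0$. Away from this pole $\tau$ is bounded, and it is $O(|\kappa|^{2\nu})$ at the origin.

Let $u_{\rm b}$ be the normalized bound state. Let $u_p$ and $u_p^0$ be the real continuum eigenfunctions of $A_\beta$ and $A_0$, normalized to $\delta(p-p')$. The residue of Eq.~(\ref{B}) and Stone's formula give
\begin{align}
u_{\rm b}(r)u_{\rm b}(r')&=2\mu\varrho\sqrt{rr'}\,K_\nu(\mu r)K_\nu(\mu r'),\label{ub}\\
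u_p(r)u_p(r')-u^0_p(r)u^0_p(r')&=\frac2\pi\Rea\left[\kappa B_\kappa(r,r')\right]_{\kappa=ip}.\label{stone}
\end{align}

\subsection{The quantum field}

The spherically symmetric part of the field is
\begin{equation}
\hat\Psi_{\ell=0}=\frac1{\sqrt{Vr^{d-1}}}\left[\frac{u_{\rm b}e^{-i\omega_{\rm b}t}}{\sqrt{2\omega_{\rm b}}}\,\hat a+\int_0^\infty dp\,\frac{u_pe^{-i\omega t}}{\sqrt{2\omega}}\,\hat b_p\right]+\text{H.c.}
\end{equation}
The oscillator $\hat a$ is the detector, and we denote its mode function by $\Psi_{\rm b}$. By a \emph{stationary state} we mean a state invariant under time translations and rotations whose only nonzero normal-ordered second moments in this sector are
\begin{equation}\label{state}
\langle\hat a^\dagger\hat a\rangle=n_{\rm b},\qquad
\langle\hat b_p^\dagger\hat b_{p'}\rangle=n(p)\,\delta(p-p'),\qquad
\int_0^\infty dp\,(1+p)^jn(p)<\infty\quad\text{for all }j .
\end{equation}
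Here $n(p)\,dp$ may be any positive measure on $(0,\infty)$ with these finite moments, so monochromatic beams are allowed. The state need not be Gaussian or belong to Fock space.

To isolate the effect of the detector, we compare this state with the state of the $A_0$ theory that has the same $n(p)$ and the same $\ell>0$ sector. For $d=3$ and $\alpha=1$, this is the same gas of particles in ordinary Minkowski spacetime. The symmetrized two-point functions of the two states differ by $V^{-1}(rr')^{-(d-1)/2}G(t-t',r,r')$, where
\begin{gather}
G(t,r,r')=F_{\rm b}\cos(\omega_{\rm b}t)\,u_{\rm b}(r)u_{\rm b}(r')
+\int_0^\infty dp\,F(p)\cos(\omega t)\left[u_p(r)u_p(r')-u_p^0(r)u_p^0(r')\right],\label{G}\\
F_{\rm b}=\frac{n_{\rm b}+1/2}{\omega_{\rm b}},\qquad F(p)=\frac{n(p)+1/2}{\omega}.
\end{gather}
The terms containing $n_{\rm b}$ and $n$ are smooth by Eq.~(\ref{state}). For the vacuum terms, apply the identity $e^{-\sigma\Omega}/2\Omega=\pi^{-1}\int_0^\infty d\eta\,\cos(\eta\sigma)(\Omega^2+\eta^2)^{-1}$, valid for $\sigma\geq0$, to $\Omega^2=A_\beta+m^2$ and to $\Omega^2=A_0+m^2$. By Eq.~(\ref{B}), the difference is holomorphic for $|\Ima\sigma|<r+r'$. Continuing to $\sigma=it$ gives the difference of the vacuum Wightman functions,
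\begin{equation}\label{Gvac}
G_{\rm vac}(t,r,r')=\frac1\pi\int_0^\infty d\eta\,\cosh(\eta t)\,B_{\sqrt{m^2+\eta^2}}(r,r'),\qquad |t|<r+r' .
\end{equation}
This is smooth and symmetric. Thus $G$ is smooth near coincidence, and the commutators of the two theories agree for $|t-t'|<r+r'$.

\section{The Detector}

We now compute the changes $W=\Delta\langle\Psi^2\rangle$ and $\Delta T_{ab}=\Delta\langle T_{ab}\rangle$ caused by the detector, and determine how far they extend. Hadamard subtraction terms are local, so they cancel in these differences, together with all renormalization ambiguities.

\subsection{Quantum expectation values}\label{sec:values}

Write $W=D(r)/(Vr^{d-1})$ with $D(r)=G(0,r,r)$, and set
\begin{equation}
P(z)=\frac2\pi\,zK_\nu(z)^2 .
\end{equation}
For large $|z|$ one has $P(z)=e^{-2z}[1+O(1/z)]$, uniformly in $\Rea z\geq0$. For $\nu=1/2$, $P(z)=e^{-2z}$ exactly. We combine the vacuum and the surrounding quanta in a single measure $M$, carried by the ray $[m,\infty)$ and the imaginary axis:
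\begin{equation}
\int g\,dM=\int_0^\infty d\eta\,\frac{g(\sqrt{m^2+\eta^2})}{\sqrt{m^2+\eta^2}}+\int_0^\infty dp\,\frac{n(p)}{\omega}\,[g(ip)+g(-ip)] .
\end{equation}
Equations (\ref{ub}), (\ref{stone}) and (\ref{Gvac}) then give
\begin{equation}\label{D}
D(r)=\frac{\pi\varrho\,n_{\rm b}}{\omega_{\rm b}}P(\mu r)+\frac12\int\tau(\kappa)P(\kappa r)\,dM(\kappa).
\end{equation}
With $\Theta(z)=1+|z|^{-\max(0,2\nu-1)}$, we have the uniform bounds
\begin{equation}\label{bounds}
|P(z)|\leq{\rm const}\;\Theta(z)\quad(\Rea z\geq0),\qquad
|\tau(ip)|\,\Theta(pr)\leq{\rm const}\quad(r\geq r_0>0).
\end{equation}
In particular, $D$ is bounded at large $r$.

The state of the continuum will enter the criterion through
\begin{equation}\label{C}
C(s)=\frac1\pi\int_0^\infty dp\,F(p)\cos ps=\frac1{2\pi}\int e^{-\kappa|s|}\,dM(\kappa).
\end{equation}
This is the equal-time correlation function of a free field on a line with occupation number $n$. It does not depend on $\beta$, $\nu$ or $n_{\rm b}$. Its vacuum part is $K_0(m|s|)/2\pi$, and the remainder is smooth with bounded derivatives of all orders.

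The tensor $\Delta T_{ab}$ is obtained by point splitting from
\begin{equation}
T_{ab}=\nabla_a\Psi\nabla_b\Psi-\tfrac12g_{ab}\left[(\nabla\Psi)^2+m^2\Psi^2\right]
+\xi\left(\mathcal R_{ab}-\tfrac12g_{ab}\mathcal R+g_{ab}\Box-\nabla_a\nabla_b\right)\Psi^2 .
\end{equation}
It is conserved because it is built from a smooth symmetric bisolution. We take its components in the static orthonormal frame. The field equation gives $\Delta\langle(\nabla\Psi)^2\rangle=\frac12\nabla^2W-(m^2+\xi\mathcal R)W$, where $\nabla^2$ is the spatial Laplacian. The trace and the tangential pressure are therefore
\begin{align}
\Delta T^a{}_a&=\chi\nabla^2W-m^2W,\qquad \chi=\xi d-\frac{d-1}4,\label{trace}\\
\Delta T_\perp&=\left(\xi-\frac14\right)\nabla^2W-\frac\xi rW'+\frac{\xi\mathcal R}{d-1}W.\label{perp}
\end{align}

In punctured Minkowski spacetime, $G$ is a superposition of the functions $e^{-\kappa(r+r')}\cos(t\sqrt{m^2-\kappa^2})$, and $\partial_r\partial_{r'}-\partial_t^2-m^2$ annihilates each of them. For $\xi=0$ the remaining diagonal components are then
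\begin{equation}\label{mink}
\Delta T_{rr}=\frac{D-rD'}{8\pi r^4},\qquad \Delta T_{tt}=\Delta T_{rr}+m^2W .
\end{equation}
In the vacuum, Eq.~(\ref{D}) and $\kappa/(\kappa-\mu)=1+\mu\int_0^\infty ds\,e^{(\mu-\kappa)s}$ yield
\begin{equation}\label{Wvac}
W_{\rm vac}=\frac1{4\pi^2r^2}\left[K_0(2mr)+\mu\int_0^\infty ds\,e^{\mu s}K_0\big(m(2r+s)\big)\right].
\end{equation}
The closed form in \cite{RPB} has only $\mu\int_0^\infty ds\,\cosh(\mu s)K_0(m(2r+s))$ in the bracket. The discrepancy is easily seen as $\beta\to\infty$. That closed form tends to zero, whereas both Eq.~(\ref{Wvac}) and the mode integral of \cite{RPB} tend to $K_0(2mr)/4\pi^2r^2$. The cancellation found there is unaffected, but the components should be evaluated with Eq.~(\ref{Wvac}). Equations (\ref{perp}) and (\ref{mink}) have the same form as the vacuum expressions found in \cite{GS} for punctures without a bound state.

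\subsection{The invisibility criterion}\label{sec:criterion}

We use two kinds of spaces of smooth functions of $r>0$. For $\gamma>\mu$, let $\cN_\gamma$ consist of the functions that are $O(e^{-2\gamma'r})$ at infinity for every $\gamma'<\gamma$. For $L>0$, let $\cN^L$ consist of those that vanish for $r>L$. The bound mode belongs to none of these spaces, since $u_{\rm b}^2\sim\pi\varrho\,e^{-2\mu r}$. We call the detector \emph{invisible} if all components of $\Delta T_{ab}$ lie in some $\cN_\gamma$, and \emph{exactly invisible} if they lie in some $\cN^L$.

Our main result is the following. \emph{Let $\cN$ be any one of the spaces $\cN_\gamma$ or $\cN^L$. For every stationary state, these conditions are equivalent:}
\begin{enumerate}
\item[(i)] \emph{all components of $\Delta T_{ab}$ belong to $\cN$;}
\item[(ii)] \emph{$\Delta\langle\Psi^2\rangle$ belongs to $\cN$;}
\item[(iii)] \emph{the function $r\mapsto C(2r)$ belongs to $\cN$, and $n_{\rm b}=n_*$, where}
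\begin{equation}\label{sumrule}
n_*=\omega_{\rm b}\int_{-\infty}^\infty ds\,C(s)\cosh(\mu s)-\frac12 .
\end{equation}
\end{enumerate}
\emph{If $C(2r)\in\cN$ and $n_{\rm b}$ is arbitrary, then}
\begin{equation}\label{tail}
\Delta T_{ab}-(n_{\rm b}-n_*)\,T^{\rm bound}_{ab}\in\cN ,
\end{equation}
\emph{where $T^{\rm bound}_{ab}$ is the normal-ordered stress-energy tensor of one bound quantum.}

The decay of $C$ makes $F$ holomorphic in a strip containing $p=i\mu$, and Eq.~(\ref{sumrule}) says that $n_*=n(i\mu)$. An invisible detector must thus have the population that the surrounding distribution assigns, by analytic continuation, to the frequency $\omega_{\rm b}$.

The proof uses two properties of $\cN$. First, it is stable under multiplication by powers of $r$ and under integration from $r$ to $\infty$. Second, if $f\in\cN$ and each derivative of $f$ is bounded at large $r$, then all derivatives of $f$ lie in $\cN$. The latter follows from the Landau-Kolmogorov inequality $\|f^{(j)}\|\leq{\rm const}\,\|f\|^{1-j/J}\|f^{(J)}\|^{j/J}$ for supremum norms on $[r,\infty)$, by taking $J$ large.

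\subsubsection{From the correlations to the stress-energy tensor}

We first prove Eq.~(\ref{tail}). The argument follows the idea of controlling a function of a Laplacian through its cosine transform \cite{CGT}. For an even function $c$ with $e^{\mu|s|}c$ integrable, let $\tilde c(p)=\int ds\,c(s)e^{ips}$. Let $G[c]$ denote Eq.~(\ref{G}) with $F$ replaced by $\tilde c$ and $F_{\rm b}$ by $\tilde c(i\mu)$. It is the difference between the kernels of $\tilde c(\sqrt A)\cos(t\sqrt{A+m^2})$ for $A=A_\beta$ and $A=A_0$.

Suppose that $c$ is smooth and that it and all its derivatives are $O(e^{-\gamma'|s|})$ for every $\gamma'<\gamma$. Then $\tilde c$ is holomorphic in $|\Ima p|<\gamma$ and decreases faster than any power on closed substrips. By Eq.~(\ref{stone}), the continuum term of $G[c]$ is an integral along the imaginary $\kappa$ axis. We move the contour to $\Rea\kappa=\gamma'\in(\mu,\gamma)$. By Eq.~(\ref{ub}), the pole at $\kappa=\mu$ contributes exactly minus the bound-state term, so
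\begin{equation}\label{contour}
G[c]=\frac1{i\pi}\int_{\Rea\kappa=\gamma'}d\kappa\;\tilde c(i\kappa)\cos\left(t\sqrt{m^2-\kappa^2}\right)\kappa B_\kappa(r,r').
\end{equation}
On the contour, the cosine is bounded by $e^{\gamma'|t|}$ and $|\kappa B_\kappa|\leq{\rm const}\;e^{-\gamma'(r+r')}$. Derivatives add only polynomial factors in $\kappa$. Hence $G[c]$ and all its derivatives belong to $\cN_\gamma$ at coincidence.

If $c$ is smooth and supported in $|s|\leq s_0$, then $|\tilde c(i\kappa)|\leq{\rm const}\;e^{s_0\Rea\kappa}(1+|\kappa|)^{-2}$. Letting $\gamma'\to\infty$ in Eq.~(\ref{contour}) gives
\begin{equation}\label{support}
G[c]=0\qquad\text{for}\quad r+r'-|t|>s_0 .
\end{equation}
This remains true for integrable $c$ with the same support. Indeed, under mollification $\tilde c$ is approximated pointwise and boundedly on $\mathbb R\cup\{i\mu\}$, so the corresponding operators converge strongly.

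Now let $C(2r)\in\cN$. Then $e^{\mu|s|}C$ is integrable, $F=\tilde C$, and
\begin{equation}\label{split}
G=G[C]+\frac{n_{\rm b}-n_*}{\omega_{\rm b}}\cos(\omega_{\rm b}t)\,u_{\rm b}(r)u_{\rm b}(r').
\end{equation}
For $\cN^L$, apply Eq.~(\ref{support}) with $s_0=2L$. For $\cN_\gamma$, write $C=\theta C+(1-\theta)C$, where $\theta$ is an even test function equal to one near the origin. Equation~(\ref{support}) applies to the first piece. Equation~(\ref{contour}) applies to the second, whose derivatives decay by the second property of $\cN$. In both cases $G[C]$ and its derivatives lie in $\cN$ at coincidence. This proves Eq.~(\ref{tail}) and shows that (iii) implies (i).

\subsubsection{From the stress-energy tensor to the field square}

Assume (i). If $\chi=0$, Eq.~(\ref{trace}) gives (ii) at once. Otherwise set $y=r^{(d-1)/2}W$, which tends to zero at infinity because $D$ is bounded. Equation~(\ref{trace}) becomes
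\begin{equation}
y''-\left[k^2+\frac{(d-1)(d-3)}{4r^2}\right]y=\frac{r^{(d-1)/2}}\chi\,\Delta T^a{}_a\in\cN,\qquad k^2=\frac{m^2}\chi .
\end{equation}
The homogeneous equation has Bessel solutions $y_\pm\sim e^{\pm kr}$, where we take $k>0$ if $\chi>0$. Variation of constants gives a particular solution that lies in $\cN$ together with its first two derivatives. Both integrals are taken from $r$ to $\infty$, unless $y_-\in\cN$, in which case the integral containing $y_+$ is taken from $1$ to $r$.

The difference between $y$ and this particular solution is a homogeneous solution that tends to zero. For $\chi<0$ it must vanish, since $k$ is imaginary. For $\chi>0$ it is a multiple of $y_-$, and we call the corresponding part of the field square $W_-$. Its contribution to Eq.~(\ref{perp}) is
\begin{equation}
\left[\left(\xi-\tfrac14\right)k^2+\frac{\xi k}r+O(r^{-2})\right]W_- ,
\end{equation}
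and this must lie in $\cN$. For every $\xi$, the modulus of the bracket exceeds a positive multiple of $1/r$ at large $r$. Hence $W_-\in\cN$, and (ii) follows.

\subsubsection{From the field square to the correlations}

Assume (ii), so that $D\in\cN$. We invert Eq.~(\ref{D}) by operations that involve only larger radii, and therefore preserve $\cN$. The first operation replaces the squared Bessel function by an exponential. With
\begin{equation}
h(x)=\left(\tfrac12-2\nu^2\right){}_2F_1\!\left(\tfrac12-\nu,\tfrac12+\nu;2;1-x^{-2}\right),
\end{equation}
we claim that
\begin{equation}\label{transm}
P(z)+\lim_{X\to\infty}\int_1^X\frac{dx}x\,h(x)P(zx)=e^{-2z},\qquad \Rea z\geq0,\quad z\neq0 .
\end{equation}
For $\nu=1/2$ we have $h=0$ and there is nothing to prove, so let $\nu\neq1/2$. The series for $h$ converges absolutely at unit argument. Thus $h$ is bounded and $h'$ is integrable on $[1,\infty)$.

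For $z>0$ we compare Mellin transforms. Formula 6.576.4 of \cite{GR} gives, for $\Rea\sigma>1$,
\begin{equation}
\frac{\int_0^\infty dz\,z^{2\sigma-1}P(z)}{\int_0^\infty dz\,z^{2\sigma-1}e^{-2z}}
=\frac{\Gamma(\sigma+\frac12+\nu)\,\Gamma(\sigma+\frac12-\nu)}{\Gamma(\sigma)\,\Gamma(\sigma+1)} .
\end{equation}
By Euler's transformation, $h(x)/x$ is the derivative of ${}_2F_1(\frac12-\nu,\frac12+\nu;1;1-x^{-2})$. Integrating by parts, setting $v=x^{-2}$ and integrating the series term by term, we find
\begin{align}
1+\int_1^\infty dx\,h(x)\,x^{-2\sigma-1}
&=\sigma\int_0^1dv\,v^{\sigma-1}\,{}_2F_1\!\left(\tfrac12-\nu,\tfrac12+\nu;1;1-v\right)\nonumber\\
&={}_2F_1\!\left(\tfrac12-\nu,\tfrac12+\nu;\sigma+1;1\right)
=\frac{\Gamma(\sigma)\,\Gamma(\sigma+1)}{\Gamma(\sigma+\frac12+\nu)\,\Gamma(\sigma+\frac12-\nu)},
\end{align}
where the last step is Gauss's sum. The two ratios are reciprocal, which proves Eq.~(\ref{transm}) for $z>0$ and, by analyticity, for $\Rea z>0$.

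To reach the imaginary axis, let $Q(z)=\int_1^\infty dx\,P(zx)/x$. By the behavior of $P$ at infinity, this improper integral is continuous on $\Rea z\geq0$, $z\neq0$, and is $O(1/|z|)$ at infinity. Near the origin $P=O(|z|^{1-2\nu})$, with an extra factor $\ln^2|z|$ when $\nu=0$. Hence $|Q(z)|\leq{\rm const}\;\Theta(z)$. Integration by parts gives
\begin{equation}\label{parts}
\int_1^X\frac{dx}x\,h(x)P(zx)=h(1)Q(z)-h(X)Q(zX)+\int_1^Xdx\,h'(x)Q(zx).
\end{equation}
The limit $X\to\infty$ therefore exists and is continuous in $z$, which completes the proof of Eq.~(\ref{transm}). Moreover, Eq.~(\ref{parts}) is bounded by ${\rm const}\;\Theta(z)$ uniformly in $X$.

We now apply Eq.~(\ref{transm}) to Eq.~(\ref{D}). On the imaginary axis, the limit passes under the integral by Eq.~(\ref{bounds}) and dominated convergence. On the real ray the double integral converges absolutely. We obtain
\begin{equation}\label{S}
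S(r)\equiv D(r)+\int_1^\infty\frac{dx}x\,h(x)D(rx)
=\frac{\pi\varrho\,n_{\rm b}}{\omega_{\rm b}}e^{-2\mu r}+\frac12\int\tau(\kappa)e^{-2\kappa r}dM(\kappa),
\end{equation}
and the first expression shows that $S\in\cN$.

The second operation removes both $\tau$ and the bound-state term. The function
\begin{equation}
Z(\kappa)=\frac{\kappa^3}{(\kappa+\mu)^4\,\tau(\kappa)}
\end{equation}
is holomorphic in $\Rea\kappa>0$ and vanishes at $\kappa=\mu$. Both $Z$ and $Z'$ are $O((1+|\kappa|)^{-3/4})$ there, so they belong to the Hardy space $H^2$ of the half-plane. By the Paley-Wiener theorem, $Z(\kappa)=\int_0^\infty ds\,w(s)e^{-\kappa s}$ with $w$ and $sw$ square integrable. Hence $w$ is integrable, and the formula extends to the imaginary axis. It follows that
\begin{equation}
U(r)\equiv\int_0^\infty ds\,w(s)\,S(r+s/2)=\frac12\int\frac{\kappa^3e^{-2\kappa r}}{(\kappa+\mu)^4}\,dM(\kappa)
\end{equation}
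belongs to $\cN$. By Eq.~(\ref{state}), each derivative of $U$ is bounded at large $r$, so each lies in $\cN$. Comparing with Eq.~(\ref{C}),
\begin{equation}
-\pi\,C'''(2r)=\left(\mu-\frac12\frac d{dr}\right)^4U(r)\in\cN .
\end{equation}
Integrating three times, $C(2r)$ is a polynomial plus an element of $\cN$. Since $M$ has no atom at the origin, the mean of $C$ over $[s,2s]$ tends to zero as $s\to\infty$, so the polynomial vanishes. Thus $C(2r)\in\cN$.

Equation~(\ref{split}) now applies and gives $(n_{\rm b}-n_*)u_{\rm b}^2\in\cN$. This forces $n_{\rm b}=n_*$. Hence (ii) implies (iii), and the criterion is proved.

\subsection{Invisible states}\label{sec:states}

\subsubsection{Vacuum and thermal states}

For $n=0$ we have $C(s)=K_0(m|s|)/2\pi$, so $C(2r)\in\cN_m$ and $n_*=0$. The vacuum cancellation of \cite{RPB} thus holds on all our backgrounds. With an empty continuum, any excitation of the detector destroys it.

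For a thermal continuum, $n=(e^{\omega/T}-1)^{-1}$, the partial fraction expansion of $\coth$ gives
\begin{equation}
F(p)=T\sum_{j\in\mathbb Z}\frac1{p^2+\kappa_j^2},\qquad
C(s)=T\sum_{j\in\mathbb Z}\frac{e^{-\kappa_j|s|}}{2\kappa_j},\qquad \kappa_j=\sqrt{m^2+(2\pi jT)^2}.
\end{equation}
Again $C(2r)\in\cN_m$, and now $n_*=(e^{\omega_{\rm b}/T}-1)^{-1}$. The detector is therefore invisible precisely when it has the equilibrium population, however large that is. Otherwise, by Eq.~(\ref{tail}), the amplitude of its tail measures the departure from equilibrium.

Some environments admit no invisible detector. Condition (iii) makes $n$ real analytic. If $n$ vanishes on an interval without vanishing identically, the detector is visible for every $n_{\rm b}$.

\subsubsection{Exactly invisible states}

The criterion also allows the surrounding quanta to cancel the vacuum polarization. \emph{For every $L>0$ and every $n_{\rm b}\geq0$ there is a smooth, rapidly decreasing $n(p)\geq0$ such that $\Delta T_{ab}=0$ for all $r>L$.} To construct it, we cut off the vacuum correlations and restore positivity with a smooth term. The idea of removing long-range vacuum correlations within the class of stationary Hadamard states appears in Sanders' construction of separable states \cite{sanders}. Here the sum rule must be satisfied as well.

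Let $\theta$ be a real, even test function supported in $(-2L,2L)$ and equal to one near the origin. The Fourier transform of $\theta(s)K_0(m|s|)/2\pi$ is $1/(2\omega)-\epsilon(p)$, where $\epsilon$ is a real, even Schwartz function. Let $\psi\geq0$ be an even test function supported in $(-L,L)$, and put $q=\tilde\psi^2$, normalized by $\int_{-m}^m dp\,q=1$. Then $q\geq0$ on the real axis and $q(i\mu)>0$. Define
\begin{equation}
\epsilon_+(p)=\sup_{|p'-p|\leq m}|\epsilon(p')| .
\end{equation}
The convolution $\epsilon_+*q$ is a Schwartz function. It dominates $|\epsilon|$, because $\epsilon_+(p-p')\geq|\epsilon(p)|$ for $|p'|\leq m$. For any $c_0,c_1\geq0$, the function
\begin{equation}
n(p)=\omega\left[(\epsilon_+*q)(p)-\epsilon(p)+(c_0+c_1p^2)\,q(p)\right]
\end{equation}
is therefore nonnegative, smooth and rapidly decreasing.

For this occupation number, $F$ is the sum of $1/(2\omega)-\epsilon$, $\epsilon_+*q$ and $(c_0+c_1p^2)q$. The inverse Fourier transform of each term is supported in $[-2L,2L]$, so $C(2r)\in\cN^L$. Furthermore, $n_*$ equals a fixed real number plus $\omega_{\rm b}(c_0-c_1\mu^2)q(i\mu)$. We can choose $c_0$ and $c_1$ so that $n_*=n_{\rm b}$, and the claim follows.

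In fact, by Eqs.~(\ref{Gvac}) and (\ref{support}), the two-point functions with and without the detector agree whenever $r+r'-|t-t'|>2L$. The corresponding Gaussian states then agree on every observable in the region $r>L+|t|$. In punctured Minkowski spacetime we may give all angular momenta the same $n(p)$. Outside the ball, the stress-energy tensor is then exactly that of a homogeneous, isotropic gas of finite energy density.

\subsection{Coupling to a target field}\label{sec:measure}

We finally ask whether the detector can remain invisible after it has been used. Let $\phi$ be a free target field, massive or massless, with Friedrichs boundary conditions. We add the term $-\lambda\zeta\Psi\phi$ to the Lagrangian, where $\zeta$ is a real test function supported in $r>0$. Initially $\Psi$ is in its vacuum and is uncorrelated with $\phi$. The target may be in any state whose two-point function is a distribution.

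The coupled equations are linear. By interior elliptic regularity, multiplication by $\zeta(t,\cdot)$ is bounded between the domains of equal powers of the two spatial operators. The classical Dyson series therefore converges on these domains for every $\lambda$, and the evolution preserves the commutation relations. As in the scattering description of \cite{FV}, the interacting target field, smeared with a test function $g$ supported in $\operatorname{supp}\zeta$, has the form $\hat\phi_{\rm int}(g)=\hat\Psi(g_1)+\hat\phi(g_2)$. The fields on the right are the incoming ones. The test functions $g_1,g_2$ are supported in $\operatorname{supp}\zeta$ and depend linearly and continuously on $g$. After the interaction,
\begin{equation}\label{out}
\hat\Psi_{\rm out}(f)=\hat\Psi(f)+\lambda\hat\phi_{\rm int}(\zeta Ef),\qquad
\hat a_{\rm out}=\hat a-i\lambda\hat\phi_{\rm int}(\zeta\Psi_{\rm b}^*),
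\end{equation}
where $E$ is the retarded minus advanced propagator of the uncoupled field $\Psi$.

Let $f_t$ be the translate of $f$ by a time $t$. The continuum part of $Ef_t$ is bounded in every local Sobolev norm, and it tends weakly to zero as $t\to\infty$ by the Riemann-Lebesgue lemma. By Rellich's theorem, its product with $\zeta$ tends to zero with all derivatives. Up to a term that vanishes in mean square, $\hat\Psi_{\rm out}(f_t)$ is thus the incoming continuum field plus the bound mode with $\hat a$ replaced by $\hat a_{\rm out}$. The correlations between these two pieces also vanish by the Riemann-Lebesgue lemma. The time average of the outgoing two-point function therefore converges, as a distribution, to that of the stationary state with
\begin{equation}
n=0,\qquad n_{\rm b}=\langle\hat a_{\rm out}^\dagger\hat a_{\rm out}\rangle
=\|\hat\Psi(g_1)|0\rangle\|^2+\langle\hat\phi(g_2)^\dagger\hat\phi(g_2)\rangle ,
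\end{equation}
where we have written $\hat a_{\rm out}=\hat a+\hat\Psi(g_1)+\hat\phi(g_2)$. By the criterion, this limiting state is invisible only if both terms vanish.

Suppose that they do. We use an analyticity argument of Reeh-Schlieder type \cite{RS}. In each angular momentum sector, the radial solution obeying the boundary condition can be normalized so that it is entire in $p^2=\omega^2-m^2$. Since $g_1$ has compact support, its overlap with the corresponding mode is entire in $\omega$. The condition $\hat\Psi(g_1)|0\rangle=0$ makes this overlap vanish on a half-line. It then vanishes for both signs of the frequency, including at $\pm\omega_{\rm b}$, and $\hat\Psi(g_1)=0$.

The relation $[\hat a_{\rm out},\hat a_{\rm out}^\dagger]=1$ now gives $[\hat\phi(g_2),\hat\phi(g_2)^\dagger]=0$, so $\langle\hat\phi(g_2)\hat\phi(g_2)^\dagger\rangle$ vanishes too. By the Cauchy-Schwarz inequality, $\langle[\hat\phi(g_2),\hat\phi(f)]\rangle=0$ for every $f$. This commutator is a number, so $g_2$ generates the zero solution and $\hat\phi(g_2)=0$.

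In summary, at any coupling strength there are two possibilities. Either $\hat a_{\rm out}=\hat a$ and the detector records nothing, or the limiting state is visible for every state of the target.

\section{Concluding Remarks}\label{sec:end}

We have characterized the stationary states in which a detector bound to a puncture is invisible, on flat space, on the cone and on the global monopole. The condition is the same on all these backgrounds. The surrounding quanta must have sufficiently short-ranged correlations, and the detector must have the population $n(i/\beta)$. The vacuum is one such state and thermal equilibrium is another. Suitable nonthermal environments confine the whole effect of the detector on the stress-energy tensor to an arbitrarily small ball, whatever its population.

These results concern the local mean stress-energy tensor on a fixed background. They do not imply that the mass inside the ball vanishes, a question that requires a model of the singularity itself. The statement about measurements concerns the time-averaged limiting state. We have not treated states without spherical symmetry or configurations with several punctures, where different angular momenta can contribute to the same tail.

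\end{document}
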